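# A short proof of the Alpay–Behrndt characterization of generalized Q-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpay and Behrndt characterized generalized $Q$-functions as restrictions of certain Nevanlinna functions, up to a possibly unbounded symmetric constant. We give a short, self-contained proof using power series, adjoints and the Cayley transform. The proof shows that one quantifier in the original statement must be changed. As printed, both implications can fail in infinite dimensions, and we give a counterexample to each. We prove the corrected equivalence in the original generality and determine exactly when each printed implication holds.

## 1. Introduction

### Setting

Hilbert spaces are complex and separable, and inner products are linear in the first argument. The letters $\lambda,\mu$ denote nonreal numbers. For a selfadjoint operator $A$ we write $R_\lambda=(A-\lambda)^{-1}$.

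Fix a Hilbert space $\mathcal G$, a dense subspace $\mathcal G_0$ and a point $\lambda_0\in\mathbb C\setminus\mathbb R$. Let $Q$ be a function on $\mathbb C\setminus\mathbb R$ whose values are linear operators in $\mathcal G$ with domain $\mathcal G_0$.

A *realization* of $Q$ consists of a selfadjoint operator $A$ in a Hilbert space $\mathcal H$, an operator $T\supset A$, and a bounded linear bijection $\Gamma_{\lambda_0}:\mathcal G_0\to\ker(T-\lambda_0)$, such that $\Gamma(\lambda)=(I+(\lambda-\lambda_0)R_\lambda)\Gamma_{\lambda_0}$ satisfies
$$
Q(\lambda)-Q(\mu)^*=(\lambda-\bar\mu)\,\Gamma(\mu)^*\Gamma(\lambda)\quad\text{on }\mathcal G_0\text{, for all }\lambda,\mu. \tag{1}
$$

We always put $S=T^*$. This is a closed restriction of $A$, so it is symmetric. It is *simple* if there is no nonzero subspace $\mathcal D\subset\operatorname{dom}S$ such that $S|_{\mathcal D}$ is a selfadjoint operator in $\overline{\mathcal D}$.

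For a closed, densely defined $S$, the relations $S=T^*$ and $\overline T=S^*$ are equivalent. Hence $Q$ is a *generalized $Q$-function of $\{S,A,T\}$* in the sense of [AB, Definition 2.2] exactly when it has such a realization with $S$ densely defined. Density is a standing assumption in [AB, Section 2].

A *Nevanlinna function* is a holomorphic function $M:\mathbb C\setminus\mathbb R\to\mathcal L(\mathcal G)$ with $M(\bar\lambda)=M(\lambda)^*$ and $\operatorname{Im}M(\lambda)\ge0$ for $\operatorname{Im}\lambda>0$. Put
$$
q_\eta(k)=\operatorname{Im}(M(i\eta)k,k),\qquad \eta\ge1 .
$$
Let $\widehat{\mathcal G}$ be the Hilbert space obtained from $\mathcal G$ with the seminorm $q_1^{1/2}$ by factoring out null vectors and completing. Harnack's inequality gives $q_\eta\le\eta q_1$, so each $q_\eta$ extends continuously to $\widehat{\mathcal G}$.

We consider the following conditions on $M$, with limits taken as $\eta\to+\infty$.

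- **(α)** $Q(\lambda)-\operatorname{Re}Q(\lambda_0)=M(\lambda)$ and $Q(\lambda)^*-\operatorname{Re}Q(\lambda_0)=M(\lambda)^*$ on $\mathcal G_0$, for all $\lambda$.
- **(β)** If $h\in\mathcal G_0$ and $\operatorname{Im}M(\lambda)h=0$ for some $\lambda$, then $h=0$.
- **(γ₁)** $\eta^{-1}(M(i\eta)k,k)\to0$ for every $k\in\mathcal G$.
- **(γ₂) on $X$:** $\eta\,q_\eta(k)\to\infty$ for every nonzero $k\in X$. Here $X$ is $\mathcal G_0$, $\mathcal G$ or $\widehat{\mathcal G}$.

### The theorem

The main theorem of [AB] (Theorem 2.6 in the arXiv version) asserts that the following are equivalent.

- **(i)** $Q$ has a realization with $S$ simple and densely defined.
- **(ii)** There is a unique Nevanlinna function satisfying (α), (β), (γ₁), and (γ₂) on $\mathcal G$.

This cannot be proved verbatim, because Section 4 refutes both implications. It becomes true when the last $\mathcal G$ is replaced by $\widehat{\mathcal G}$.

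**Theorem 1.**

**(a)** *Statement* (i) *holds if and only if there is a Nevanlinna function $M$ satisfying* (α), (β), (γ₁), *and* (γ₂) *on $\widehat{\mathcal G}$.*

**(b)** *If the density of $\operatorname{dom}S$ is dropped from* (i), *the same equivalence holds with* (γ₂) *on $\mathcal G_0$.*

**(c)** *In any realization with $S$ densely defined, a vector $k\in\mathcal G$ satisfies $\eta q_\eta(k)\to\infty$ if and only if $\overline{\Gamma_{\lambda_0}}\,k\ne0$.*

*In* (a) *and* (b) *the function $M$ is unique, and the "only if" parts do not need $S$ to be simple.*

Theorem 1 contains everything that is true in the printed statement:

- By (c), the printed implication (i)⇒(ii) holds exactly when the closure of $\Gamma_{\lambda_0}$ is injective.
- By (b), the printed (ii) gives all of (i) except density. By (a), it gives density exactly when (γ₂) persists on $\widehat{\mathcal G}$.
- If $\operatorname{Im}M(i)$ is boundedly invertible, then $\widehat{\mathcal G}=\mathcal G$ and (a) is the printed statement. This covers finite-dimensional $\mathcal G$ and all ordinary $Q$-functions.

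### Earlier work

Ordinary $Q$-functions, for which $\mathcal G_0=\mathcal G$ and $T=S^*$, were characterized by Kreĭn and Langer [KL] and by Langer and Textorius [LT]. The proof in [AB] imports its two hard steps. It quotes the minimal operator representation of a Nevanlinna function from [LT, HSW]. It also refers to the arguments of [LT, Theorem 2.4, Corollaries 2.5 and 2.6] for the limits at infinity, density and simplicity.

Other realization proofs dilate an operator-valued measure [GKMT], or use reproducing kernel spaces and boundary relations [BHS]. Related characterizations of Weyl functions are surveyed in [DHM, Section 1].

The space $\widehat{\mathcal G}$ appears, for injective $\operatorname{Im}M(i)$, in Derkach and Malamud [DM, Proposition 6.3]. Behrndt and Micheler [BM, Section 2] also use it, and they show that the closure of $\Gamma_{\lambda_0}$ can have a kernel. That is the phenomenon behind Example 4 below. Arlinskiĭ and Hassi [AH] found a failure analogous to Example 5 for the $Q$-functions of Kreĭn and Ovcharenko.

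### What is new

The proof below includes both imported steps. It needs no integral representation, operator measure, spectral theorem, reproducing kernel or linear relation. There are three simplifications.

1. We define $S$ as $T^*$. Closedness, symmetry and $\overline T=S^*$ then need no separate argument. One formula for $\operatorname{dom}T^*$ settles density, in both directions, and simplicity.
2. Both limits at infinity are read off from one bounded family, $(A-i)(A-i\eta)^{-1}$.
3. The operator $A$ is the Cayley transform of a shift on sequences. Condition (γ₁) enters through a single Cauchy–Schwarz inequality.

The shift construction is classical. It goes back to Naimark [N]; see Sz.-Nagy and Korányi [SK] for such methods in function theory. We prove what we need of it. To my knowledge, the corrected equivalence and the counterexample to (ii)⇒(i) have not been recorded before.

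Besides elementary properties of adjoints and resolvents, we use one textbook fact, von Neumann's theorem on the Cayley transform: *the formula*
$$
V=(A+i)R_i=I+2iR_i
$$
*is a bijection from the selfadjoint operators $A$ onto the unitary operators $V$ that do not have the eigenvalue $1$.*

## 2. Two lemmas

Let $A$ be selfadjoint in $\mathcal H$, with Cayley transform $V$ as above. Put
$$
B_\lambda=(A-i)R_\lambda=I+(\lambda-i)R_\lambda .
$$
This operator is bounded and has the bounded inverse $(A-\lambda)R_i$. For $\Gamma\in\mathcal L(\mathcal G,\mathcal H)$ define
$$
M_{A,\Gamma}(\lambda)=\Gamma^*\big(\lambda+(\lambda^2+1)R_\lambda\big)\Gamma=\Gamma^*\big((\lambda+i)B_\lambda-i\big)\Gamma . \tag{2}
$$
Call $(A,\Gamma)$ *cyclic* if the vectors $V^n\Gamma k$, for $n\in\mathbb Z$ and $k\in\mathcal G$, span a dense subspace of $\mathcal H$.

**Lemma 2.** *Let $M=C+M_{A,\Gamma}$ with $C=C^*\in\mathcal L(\mathcal G)$, and let $\mathcal N=\overline{\operatorname{ran}\Gamma}$.*

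**(a)** *$M$ is a Nevanlinna function, $\ker\operatorname{Im}M(\lambda)=\ker\Gamma$, and*
$$
M(\lambda)-M(\mu)^*=(\lambda-\bar\mu)(B_\mu\Gamma)^*B_\lambda\Gamma . \tag{3}
$$
*Moreover, $\Gamma$ induces a unitary map from $\widehat{\mathcal G}$ onto $\mathcal N$, again denoted by $\Gamma$.*

**(b)** *Condition* (γ₁) *holds. For $k$ in $\mathcal G$ or $\widehat{\mathcal G}$, we have $\eta q_\eta(k)\to\infty$ if and only if $\Gamma k\notin\operatorname{dom}A$.*

**(c)** *Let $T\supset A$ be an operator with $\ker(T-i)=\Gamma\mathcal G_0$. Then $S=T^*$ is densely defined if and only if* (γ₂) *holds on $\widehat{\mathcal G}$. If $(A,\Gamma)$ is cyclic, then $S$ is simple.*

*Proof.* (a) Clearly $M$ is holomorphic and $M(\mu)^*=M(\bar\mu)$. Put $\nu=\bar\mu$, so that $B_\mu^*=I+(\nu+i)R_\nu$. The resolvent identity $(\lambda-\nu)R_\nu R_\lambda=R_\lambda-R_\nu$ gives
$$
(\lambda-\nu)B_\mu^*B_\lambda=\lambda-\nu+(\lambda^2+1)R_\lambda-(\nu^2+1)R_\nu ,
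$$
which proves (3). Taking $\mu=\lambda$ gives $\operatorname{Im}M(\lambda)=(\operatorname{Im}\lambda)(B_\lambda\Gamma)^*B_\lambda\Gamma$. This has the required sign and kernel. In particular,
$$
q_1(k)=\|\Gamma k\|^2,\qquad \eta\,q_\eta(k)=\|\eta B_{i\eta}\Gamma k\|^2 . \tag{4}
$$
The first formula gives the unitary map. The second extends to $\widehat{\mathcal G}$ by continuity.

(b) Since $\|R_{i\eta}\|\le1/\eta$, we have $\|B_{i\eta}\|\le2$ and
$$
\|\eta B_{i\eta}f\|\le\|(A-i)f\|\qquad(f\in\operatorname{dom}A).
$$
As $\operatorname{dom}A$ is dense, $B_{i\eta}\to0$ strongly, and (2) gives (γ₁). The same inequality and (4) show that $\eta q_\eta(k)$ is bounded if $\Gamma k\in\operatorname{dom}A$.

Conversely, let $f=\Gamma k$ and suppose that $\|\eta B_{i\eta}f\|\le c$ along some sequence $\eta\to\infty$. The vectors
$$
f_\eta=f-B_{i\eta}f=-i(\eta-1)R_{i\eta}f
$$
lie in $\operatorname{dom}A$ and converge to $f$. Along the sequence, $\|(A-i)f_\eta\|=(\eta-1)\|B_{i\eta}f\|\le c$. Therefore
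$$
|(f,(A+i)g)|=\lim|((A-i)f_\eta,g)|\le c\|g\|\qquad(g\in\operatorname{dom}A),
$$
so $f\in\operatorname{dom}A^*=\operatorname{dom}A$.

(c) Every $f\in\operatorname{dom}T$ is the sum of $R_i(T-i)f\in\operatorname{dom}A$ and a vector in $\ker(T-i)$. Since $T^*\subset A$, the domain of $T^*$ therefore consists of those $g\in\operatorname{dom}A$ with $(iu,g)=(u,Ag)$ for all $u\in\Gamma\mathcal G_0$. This condition says $(A+i)g\perp\mathcal N$. Thus
$$
\operatorname{dom}S=R_{-i}\,\mathcal N^\perp,\qquad (\operatorname{dom}S)^\perp=\{f:R_if\in\mathcal N\}. \tag{5}
$$
So $S$ is densely defined if and only if $\mathcal N\cap\operatorname{dom}A=\{0\}$. By (a) and (b), this is (γ₂) on $\widehat{\mathcal G}$.

Suppose $S|_{\mathcal D}$ is selfadjoint in $\mathcal K=\overline{\mathcal D}$. Then $(A-i)\mathcal D=\mathcal K=(A+i)\mathcal D$. Hence $V\mathcal K=\mathcal K$, and $\mathcal K\perp\mathcal N$ by (5). It follows that $\mathcal K\perp V^n\mathcal N$ for all $n\in\mathbb Z$. If $(A,\Gamma)$ is cyclic, then $\mathcal K=\{0\}$. ∎

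**Lemma 3.** *Every Nevanlinna function $M$ satisfying* (γ₁) *equals $\operatorname{Re}M(i)+M_{A,\Gamma}$ for some cyclic pair $(A,\Gamma)$.*

*Proof.* For $\operatorname{Im}\lambda>0$ put $z=(\lambda-i)/(\lambda+i)$, and expand in the unit disc:
$$
F(z):=-i\big(M(\lambda)-\operatorname{Re}M(i)\big)=F_0+2\sum_{n\ge1}F_nz^n .
$$
Here $F_0=\operatorname{Im}M(i)$ is selfadjoint. With $F_{-n}=F_n^*$ we have, for $0\le r<1$,
$$
\sum_{n\in\mathbb Z}r^{|n|}e^{in\theta}F_n=\operatorname{Re}F(re^{i\theta})\ge0 .
$$

*The shift.* On finitely supported sequences $x=(x_n)_{n\in\mathbb Z}$ in $\mathcal G$, define
$$
\langle x,y\rangle=\sum_{m,n}(F_{m-n}x_m,y_n).
$$
This form is nonnegative, because with $p(\theta)=\sum_m e^{-im\theta}x_m$,
$$
\langle x,x\rangle=\lim_{r\uparrow1}\frac1{2\pi}\int_0^{2\pi}\big(\operatorname{Re}F(re^{i\theta})\,p(\theta),p(\theta)\big)\,d\theta .
$$
Factor out the null vectors and complete, to obtain $\mathcal H$. The shift $(Vx)_n=x_{n-1}$ is bijective and preserves the form, so it induces a unitary operator $V$ on $\mathcal H$.

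Let $\Gamma k$ be the class of the sequence with $k$ in position $0$ and zeros elsewhere. Then $\|\Gamma k\|^2=(F_0k,k)$, so $\Gamma$ is bounded. The vectors $V^n\Gamma k$ span a dense subspace, so $\mathcal H$ is separable. By construction $\Gamma^*V^n\Gamma=F_n$, and hence
$$
F(z)=\Gamma^*\big(2(I-zV)^{-1}-I\big)\Gamma . \tag{6}
$$

*The number $1$ is not an eigenvalue of $V$.* The point $\lambda=i\eta$ corresponds to $z=r=(\eta-1)/(\eta+1)$. For $k\in\mathcal G$ put $u=(I-rV)^{-1}\Gamma k$. By (6),
$$
q_\eta(k)=\operatorname{Re}\big((I+rV)u,(I-rV)u\big)=(1-r^2)\|u\|^2 .
$$
If $Vv=v$, then $(\Gamma k,v)=(1-r)(u,v)$. By Cauchy–Schwarz and (γ₁),
$$
|(\Gamma k,v)|^2\le(1-r)^2\|u\|^2\|v\|^2=\eta^{-1}q_\eta(k)\,\|v\|^2\longrightarrow0 .
$$
Thus $(V^n\Gamma k,v)=(\Gamma k,v)=0$ for all $n$ and $k$, so $v=0$.

*The operator $A$.* It follows that $V=I+2iR_i$ for a selfadjoint operator $A$, and $(A,\Gamma)$ is cyclic. Since $1-z=2i/(\lambda+i)$,
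$$
I-zV=\frac{2i}{\lambda+i}\big(I-(\lambda-i)R_i\big)=\frac{2i}{\lambda+i}\,B_\lambda^{-1}.
$$
Substituting in (6) gives $iF(z)=M_{A,\Gamma}(\lambda)$. This is the claim for $\operatorname{Im}\lambda>0$. Taking adjoints gives it for $\operatorname{Im}\lambda<0$. ∎

## 3. Proof of Theorem 1

**Moving the base point to $i$.** Let $T\supset A$. Both $B_\lambda$ and its inverse preserve $\operatorname{dom}T$, and $(T-\lambda)B_\lambda=T-i$ there. So $B_\lambda$ maps $\ker(T-i)$ bijectively onto $\ker(T-\lambda)$. Also $(I+(\lambda-\lambda_0)R_\lambda)B_{\lambda_0}=B_\lambda$.

Choosing $\Gamma_{\lambda_0}$ is therefore the same as choosing an operator $\Gamma\in\mathcal L(\mathcal G,\mathcal H)$ that maps $\mathcal G_0$ bijectively onto $\ker(T-i)$. The two are related by $\Gamma(\lambda)=B_\lambda\Gamma|_{\mathcal G_0}$. By (3), identity (1) then becomes
$$
Q(\lambda)-M_{A,\Gamma}(\lambda)=Q(\mu)^*-M_{A,\Gamma}(\mu)^*\quad\text{on }\mathcal G_0\text{, for all }\lambda,\mu. \tag{7}
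$$

**Necessity, uniqueness and part (c).** Take any realization. The left side of (7) does not depend on $\mu$, and the right side does not depend on $\lambda$. So both equal one constant operator $E$. Averaging the two sides at $\lambda=\mu=\lambda_0$ gives
$$
E=\operatorname{Re}Q(\lambda_0)-\operatorname{Re}M_{A,\Gamma}(\lambda_0).
$$
Hence $M=M_{A,\Gamma}-\operatorname{Re}M_{A,\Gamma}(\lambda_0)$ satisfies (α). Condition (α) determines $M$ uniquely, because $\mathcal G_0$ is dense.

Since $\Gamma$ is injective on $\mathcal G_0$, Lemma 2(a,b) shows that $M$ is a Nevanlinna function satisfying (β) and (γ₁). For nonzero $h\in\mathcal G_0$, the vector $\Gamma h$ is an eigenvector of $T$ with eigenvalue $i$, so it is not in $\operatorname{dom}A$. By Lemma 2(b), (γ₂) holds on $\mathcal G_0$.

If $S$ is densely defined, Lemma 2(c) gives (γ₂) on $\widehat{\mathcal G}$. By (4), a vector $k\in\mathcal G$ then satisfies $\eta q_\eta(k)\to\infty$ exactly when $\Gamma k\neq0$. This is part (c), since $\overline{\Gamma_{\lambda_0}}=B_{\lambda_0}\Gamma$.

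**Sufficiency.** Let $M$ satisfy the conditions in (a) or in (b). By Lemma 3, $M=\operatorname{Re}M(i)+M_{A,\Gamma}$ with $(A,\Gamma)$ cyclic. By (β) and Lemma 2(a), $\Gamma$ is injective on $\mathcal G_0$. So $\mathcal G_0$ embeds in $\widehat{\mathcal G}$, and (γ₂) holds on $\mathcal G_0$ in either case.

By Lemma 2(b), $\Gamma\mathcal G_0\cap\operatorname{dom}A=\{0\}$. We may therefore define an operator $T\supset A$ by
$$
T(f+\Gamma h)=Af+i\Gamma h\qquad(f\in\operatorname{dom}A,\ h\in\mathcal G_0).
$$
Since $(T-i)(f+\Gamma h)=(A-i)f$, we have $\ker(T-i)=\Gamma\mathcal G_0$. By (α), both sides of (7) equal $\operatorname{Re}Q(\lambda_0)+\operatorname{Re}M(i)$, so we have a realization. By Lemma 2(c), $S=T^*$ is simple, and it is densely defined if (γ₂) holds on $\widehat{\mathcal G}$. ∎

The formula $Q=E+M_{A,\Gamma}$, with $E$ symmetric, also extends $Q$ and identity (1) to the real points of $\rho(A)$, as in [AB, Definition 2.2].

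## 4. The correction is necessary

In both examples $\mathcal G=\ell^2(\mathbb N_0)$, with standard basis $e_0,e_1,\dots$

**Example 4: (i) does not imply the printed (ii).** Let $\mathcal G_0$ consist of the finitely supported sequences whose entries sum to zero. It is dense, because a vector orthogonal to every $e_n-e_0$ is constant and hence zero. Let $P$ be the orthogonal projection onto $e_0^\perp$, and put
$$
M(\lambda)=\pm iP\quad(\pm\operatorname{Im}\lambda>0),\qquad Q(\lambda)=M(\lambda)|_{\mathcal G_0}.
$$
Then $\operatorname{Re}Q(\lambda_0)=0$, and (α) and (γ₁) are clear. Condition (β) holds because $e_0\notin\mathcal G_0$. Since $q_\eta=q_1$ for all $\eta$, (γ₂) holds on $\widehat{\mathcal G}$. So $Q$ satisfies (i), by Theorem 1(a).

However, $M$ is the only Nevanlinna function satisfying (α), and $q_\eta(e_0)=0$ for all $\eta$. Thus (γ₂) fails on $\mathcal G$.

**Example 5: the printed (ii) does not imply (i).** Let $\mathcal G_0=\mathcal G$, let $A$ be multiplication by $e^{1/x}$ in $\mathcal H=L^2(0,1)$, and put
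$$
(\Gamma k)(x)=\sum_{n\ge0}k_n(x/2)^n .
$$
By Cauchy–Schwarz, $|(\Gamma k)(x)|^2\le\frac43\|k\|^2$, so $\Gamma$ is bounded. If $k\ne0$, then $(\Gamma k)(x)\sim cx^m$ as $x\downarrow0$, for some $c\neq0$ and $m\ge0$. Hence $\Gamma k\notin\operatorname{dom}A$.

Put $Q=M_{A,\Gamma}$ and $M=Q-\operatorname{Re}Q(\lambda_0)$. Then (α) holds, and Lemma 2(a,b) gives (β), (γ₁), and (γ₂) on $\mathcal G$. So the printed (ii) holds.

On the other hand, $\operatorname{ran}\Gamma$ contains all polynomials, so $\mathcal N=\mathcal H\supset\operatorname{dom}A$. By Lemma 2(a,b), (γ₂) fails on $\widehat{\mathcal G}$. By the necessity part of Theorem 1(a), $Q$ has no realization with $S$ densely defined, in any Hilbert space.

Both failures come from the appeal to [LT] in [AB]. For ordinary $Q$-functions, $\Gamma$ is an isomorphism of $\mathcal G$ onto $\mathcal N$. For generalized $Q$-functions it may have a kernel (Example 4) or a nonclosed range (Example 5). Passing to $\widehat{\mathcal G}$ removes both defects. The results on elliptic operators in [AB, Theorems 3.4 and 4.4] do not use (γ₂) and are not affected.
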